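\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{example}[theorem]{Example}
\newtheorem{proposition}[theorem]{Proposition}

\def\bR{\mathbb R}
\def\bC{\mathbb C}
\def\bS{\mathbb S}
\def\Oka{\mathcal O}
\def\cP{\mathcal P}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[The mixed Cauchy problem on singular conics]{A short proof of
well-posedness for the mixed Cauchy problem with data on singular conics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ebenfelt and Render proved that the mixed Cauchy problem for $\Delta^p$,
perturbed by holomorphic terms of order at most $p$, is well posed when the
divisor is an elliptic homogeneous polynomial of degree $2p$. We give a short,
self-contained proof of this theorem and of its refinement on real balls. The
key estimate comes from integrating by parts on the unit sphere, and
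convergence follows from one summed inequality. Only the real part of the
divisor needs to be elliptic.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns differential operators
\begin{equation}\label{L}
L=Q(D)+\sum_{|\alpha|\le k_0}a_\alpha(z)D^\alpha ,
\end{equation}
where $Q$ is a homogeneous polynomial of degree $k>k_0$,
$D=(\partial/\partial z_1,\dots,\partial/\partial z_n)$, and the $a_\alpha$
belong to the space $\Oka(\Omega)$ of holomorphic functions on a domain
$0\in\Omega\subset\bC^n$. Given a polynomial $P$, called the {\it divisor},
and holomorphic data $f,g$, the {\it mixed Cauchy problem} asks for a solution
of $Lu=f$ such that $P$ divides $u-g$. Writing $u=g+Pq$ and replacing $f$ by
$f-Lg$, one arrives at the equation
\begin{equation}\label{problem}
L(Pq)=f .
\end{equation}
The problem is {\it well posed} if every domain $0\in U\subset\Omega$ contains
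a domain $U'\ni0$ on which \eqref{problem} has exactly one holomorphic
solution for each $f\in\Oka(U)$.

The Cauchy--Kowalevsky theorem covers $P=Q=z_1^k$. Shapiro \cite{Sh} and
Ebenfelt and Shapiro \cite{ES} used the Fischer inner product to treat the
divisor $P(z)=\overline{Q(\bar z)}$. Ebenfelt and Render \cite{ER} showed
that, if $Q(D)$ is the iterated Laplacian $\Delta^p$ and $k_0\le p$, then any
elliptic homogeneous $P$ of degree $2p$ may be used. Theirs is the only proof
of this result known to us. The related papers \cite{ER2} and \cite{RA} deal,
respectively, with data on lines in the plane and with decompositions $f=Pq+h$,
$\Delta^ph=0$, of entire functions.

Like \cite{ES} and \cite{ER}, we first bound the operator $q\mapsto Q(D)(Pq)$
from below on homogeneous polynomials and then prove that the formal solution
converges. We simplify both steps.

In \cite{ER}, the lower bound is obtained by diagonalizing the model operator
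$v\mapsto\Delta^p(|x|^{2p}v)$, solving $\Delta^p(|x|^{2p}v)=\Delta^p(Pq)$, and
passing from $v$ back to $q$ by a theorem of Render \cite{Re} on Fischer
decompositions. Here no model problem or decomposition is needed. On
homogeneous polynomials of a fixed degree, $\Delta^p$ acts as a symmetric
operator on the unit sphere, and it suffices to move this operator across an
inner product.

The convergence proof in \cite{ER} uses a Gaussian norm. It is an induction
with two radii and factorial weights, divided into cases according to the sizes
of $k_0$ and $n$. We instead sum the recursion over all degrees up to $N$. This
gives the inequality \eqref{summed}, from which both the local and the global
statement can be read off. Apart from elementary analysis and linear algebra,
the whole proof uses only the polar form of the Laplacian and Green's formula
on the sphere.

Several ingredients are due to others. Pairing $Pq$ with $q$ to exploit the
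positivity of $P$ goes back to Brelot and Choquet \cite{BC}. It was made
quantitative for polyharmonic polynomials in \cite{Re}, and it is used with the
norm of $L^2$ of the sphere by Render and Aldaz \cite{RA}. Polar coordinates
are a standard tool for operators that degenerate at a point; see Baouendi and
Sj\"ostrand \cite{BS}. Our summation is a form of the classical method of
majorants. Propositions \ref{spectrum}, \ref{basic} and \ref{series} are known
in substance (cf.\ \cite{Re}, \cite{ER}, \cite{Si}), and we include their
proofs.

Section \ref{results} states the results and derives the complex theorem from
the real one, and Section \ref{example} gives an example. Section \ref{sphere}
contains the preliminaries, Section \ref{operator} the key estimate, and
Section \ref{real} the convergence proof.

\section{Main results}\label{results}

Let $B(\zeta)$ be a nondegenerate quadratic form on $\bC^n$ and $P$ a
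homogeneous polynomial of degree $2p\ge2$. We assume that there are an
invertible complex matrix $M$ and a number $\delta>0$ with
\begin{equation}\label{elliptic}
B(M\tau)=\tau_1^2+\dots+\tau_n^2,\qquad
\re P(M^{-t}x)\ge\delta|x|^{2p}\quad(x\in\bR^n),
\end{equation}
where $M^{-t}$ is the inverse transpose. In \cite{ER}, $P$ is called
{\it $B$-elliptic} if, in addition, $P(M^{-t}x)$ is real on $\bR^n$. The
following therefore contains \cite[Theorem 2]{ER}. (We use the numbering of
the arXiv version.)

\begin{theorem}\label{complexthm}
Let $L$ be given by \eqref{L} with $Q=B^p$ and $k_0\le p$, and let $P$ satisfy
\eqref{elliptic}. Then the problem \eqref{problem} is well posed.
\end{theorem}

For the real version, let $B_R=\{x\in\bR^n:|x|<R\}$, where $0<R\le\infty$. If
$f$ is smooth near $0$, we write $f_m$ for the homogeneous part of degree $m$
of its Taylor series. Let $A(B_R)$ consist of the smooth functions
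$f\colon B_R\to\bC$ for which $\sum f_m$ converges to $f$ absolutely and
uniformly on compact subsets of $B_R$.

\begin{theorem}\label{realthm}
Let $P$ be a homogeneous polynomial of degree $2p\geq 2$ with
$\re P(x)\ge\delta|x|^{2p}$ on $\bR^n$ for some $\delta>0$, and let
\[
L=\Delta^p+\sum_{|\alpha|\le k_0}a_\alpha(x)D^\alpha,\qquad a_\alpha\in A(B_R).
\]
\begin{itemize}
\item[(a)] If $k_0<p$, then $q\mapsto L(Pq)$ maps $A(B_R)$ bijectively onto
itself.
\item[(b)] If $k_0=p$, then there is $r\in(0,R]$ such that, for each
$f\in A(B_R)$, exactly one $q\in A(B_r)$ satisfies $L(Pq)=f$.
\end{itemize}
In both cases the solution is unique even among formal power series.
\end{theorem}

For real $P$ this is \cite[Theorem 3]{ER}, where the condition in (b) is
misprinted as $k_0=k$.

\begin{proof}[Proof of Theorem \ref{complexthm} from Theorem \ref{realthm}]
The substitution $z=M^{-t}w$ gives $D_z=MD_w$. We may therefore assume that
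$B(D)=\Delta$ and $\re P(x)\ge\delta|x|^{2p}$ on $\bR^n$. Choose $R$ with
$\{z\in\bC^n:|z|<R\}\subset U$. For $g\in\Oka(U)$, Cauchy's inequalities for
the functions $t\mapsto g(t\theta)$, with $\theta$ a real unit vector, show
that $g|_{B_R}\in A(B_R)$. This applies to $f$ and to the $a_\alpha$, so
Theorem \ref{realthm} gives a solution $q\in A(B_r)$, with $r\le R$ independent
of $f$. By Proposition \ref{series} below, $q$ extends holomorphically to
\[
U'=\{z:\sqrt{n+1}\,(|z_1|+\dots+|z_n|)<r\}\subset U .
\]
The function $L(Pq)-f$ has zero Taylor series, so it vanishes on the connected
set $U'$. Uniqueness in $\Oka(U')$ follows from formal uniqueness.
\end{proof}

\section{An example}\label{example}

The proof of Theorem \ref{realthm}(b) provides an explicit radius. Any
$r\le R$ will do for which the function $\kappa$ in \eqref{kappa} is less than
$\delta$ on $(0,r)$.

\begin{example}{\rm
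Let $n\ge2$, $L=\Delta+\partial/\partial x_1$ and $P(x)=|x|^2+itx_1^2$, with
$t$ real. Here $\delta=1$ and $\kappa(\rho)=\rho/r$, where
$r=\frac12((n+1)(1+t^2))^{-1/2}$. Thus \eqref{problem} is uniquely solvable in
$A(B_r)$ for every entire $f$. If $t\ne0$, no constant multiple of $P$ is
$B$-elliptic for $B=\sum\zeta_j^2$. Indeed, complex orthogonal substitutions
preserve the eigenvalues $1$ and $1+it$ of the matrix of $P$, and their ratio
is not real.}
\end{example}

\section{Basic estimates on the sphere}\label{sphere}

Give the unit sphere $\bS\subset\bR^n$ its invariant probability measure. We
write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and
norm of $L^2(\bS)$, and $\|\cdot\|_\infty$ for the maximum norm on $\bS$. Let
$\cP_m$ be the space of complex homogeneous polynomials of degree $m$, and let
$V_m$ be the space of their restrictions to $\bS$, with $V_m=\{0\}$ for $m<0$.
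Multiplication by $|x|^2$ shows that $V_{m-2}\subset V_m$.

Let $\nabla_\bS$ be the tangential gradient and $-\Lambda$ the
Laplace--Beltrami operator on $\bS$; both are zero if $n=1$. By Green's
formula, $\Lambda$ is symmetric on smooth functions and
$\langle\Lambda u,u\rangle=\|\nabla_\bS u\|^2$. The polar form
$\Delta=\partial_r^2+(n-1)r^{-1}\partial_r-r^{-2}\Lambda$ gives, for
$u\in\cP_m$,
\begin{equation}\label{polar}
\Delta u=(\mu_m-\Lambda)u\quad\text{on }\bS,\qquad \mu_m:=m(m+n-2).
\end{equation}
Note that $\mu_0\le\mu_1\le\mu_2\le\cdots$.

\begin{proposition}\label{spectrum}
The operator $\Lambda$ maps $V_m$ into itself, and its eigenvalues on $V_m$ are
at most $\mu_m$.
\end{proposition}

\begin{proof}
By \eqref{polar}, $(\mu_j-\Lambda)V_j\subset V_{j-2}\subset V_j$ for all
$j\ge0$, which proves invariance. Suppose that $\Lambda v=\lambda v$ with
$0\ne v\in V_m$, and take the least $j$ with $v\in V_j$. Then
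$(\mu_j-\lambda)v\in V_{j-2}$ forces $\lambda=\mu_j\le\mu_m$.
\end{proof}

From now on, $b:=\sqrt{n+1}$.

\begin{proposition}\label{basic}
For $u\in\cP_m$ and $|\alpha|\le m$,
\begin{align}
\|D^\alpha u\|&\le b^{|\alpha|}\frac{m!}{(m-|\alpha|)!}\,\|u\|
\le(bm)^{|\alpha|}\|u\|,\label{derivative}\\
\|u\|_\infty&\le(m+1)^{n/2}\|u\|.\label{sup}
\end{align}
\end{proposition}

\begin{proof}
The radial derivative of $u$ on $\bS$ is $mu$. By Proposition \ref{spectrum},
\[
\|\nabla u\|^2=m^2\|u\|^2+\langle\Lambda u,u\rangle
\le(m^2+\mu_m)\|u\|^2\le b^2m^2\|u\|^2 ,
\]
and iteration gives \eqref{derivative}.

Let $v_1,\dots,v_d$ be an orthonormal basis of $V_m$. The function
$\sum|v_i|^2$ does not depend on the basis, so it is invariant under the
orthogonal group and hence constant. Integration shows that it equals
$d\le(m+1)^n$. Now \eqref{sup} follows from the Cauchy--Schwarz inequality.
\end{proof}

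\section{The Fischer operator on homogeneous polynomials}\label{operator}

We now prove the key estimate. Put
\[
e_{p,m}:=\prod_{j=1}^p(\mu_{m+2j}-\mu_m)
=\prod_{j=1}^p2j(2m+2j+n-2)\ge(m+1)^p .
\]

\begin{theorem}\label{key}
If $P\in\cP_{2p}$ and $\re P\ge\delta>0$ on $\bS$, then
\[
\|\Delta^p(Pq)\|\ge\delta\,e_{p,m}\|q\|\qquad(q\in\cP_m,\ m\ge0).
\]
\end{theorem}

\begin{proof}
Let $\Phi(t)=\prod_{j=1}^p(\mu_{m+2j}-t)$. Since $Pq\in\cP_{m+2p}$, applying
\eqref{polar} $p$ times gives $\Delta^p(Pq)=\Phi(\Lambda)(Pq)$ on $\bS$.

For $t\le\mu_m$ we have $\Phi(t)\ge e_{p,m}$. By Proposition \ref{spectrum},
all eigenvalues of the symmetric operator $\Phi(\Lambda)$ on $V_m$ are
therefore at least $e_{p,m}$. Hence $q=\Phi(\Lambda)w$ on $\bS$ for some
$w\in V_m$ with $\|w\|\le\|q\|/e_{p,m}$. Consequently
\[
\delta\|q\|^2\le|\langle Pq,q\rangle|
=|\langle Pq,\Phi(\Lambda)w\rangle|
=|\langle\Delta^p(Pq),w\rangle|
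\le\frac{\|\Delta^p(Pq)\|\,\|q\|}{e_{p,m}} .\qedhere
\]
\end{proof}

\subsection{A comment on the spherical and real Fischer norms}\label{comment}
The norm used in \cite{ER} is
$\|u\|_{rF}=(\int_{\bR^n}|u|^2e^{-|x|^2}dx)^{1/2}$. On $\cP_m$ it equals
$\|u\|$ times a factor depending only on $m$ and $n$. An inequality between two
polynomials of the same degree thus reads the same in both norms. In
particular, Theorem \ref{key} gives the main estimate of
\cite[Theorem 13]{ER} with the constant $C_1=\delta$. For $n\ge2$ this is
optimal in every degree, since equality holds when $P=\delta|x|^{2p}$ and $q$
is harmonic. The spherical norm is more convenient when the degree changes,
because $\|au\|\le\|a\|_\infty\|u\|$ holds with no weights.

\section{The mixed Cauchy problem in $\bR^n$}\label{real}

We first describe $A(B_R)$ in terms of our norms.

\begin{proposition}\label{series}
For a sequence $f_m\in\cP_m$, $m\ge0$, the following are equivalent:
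\begin{itemize}
\item[(i)] $\sum f_m$ is the Taylor series of a function in $A(B_R)$;
\item[(ii)] $\sum\rho^m\|f_m\|_\infty<\infty$ for $0<\rho<R$;
\item[(iii)] $\sum\rho^m\|f_m\|<\infty$ for $0<\rho<R$.
\end{itemize}
When they hold, $\sum f_m(z)$ is holomorphic on
$\{z\in\bC^n:b\sum|z_j|<R\}$. Moreover, $A(B_R)$ is closed under
differentiation and multiplication.
\end{proposition}

\begin{proof}
If (i) holds, the sequence $\sigma^m\|f_m\|_\infty$ is bounded for each
$0<\sigma<R$, which gives (ii). Clearly (ii) implies (iii). By Proposition
\ref{basic}, for $m\ge|\alpha|$,
\[
\max_{|x|\le\rho}|D^\alpha f_m(x)|
\le(m+1)^{n/2}(bm)^{|\alpha|}\rho^{m-|\alpha|}\|f_m\| .
\]
Thus (iii) implies that $\sum f_m$ and all its termwise derivatives converge
absolutely and uniformly on compact subsets of $B_R$. This proves (i), as well
as closure under differentiation. Closure under multiplication follows from
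(ii) by taking Cauchy products. Finally, \eqref{derivative} with $|\alpha|=m$
and the multinomial theorem give
\[
|f_m(z)|\le\sum_{|\alpha|=m}\frac{|D^\alpha f_m|}{\alpha!}\,|z^\alpha|
\le b^m(|z_1|+\dots+|z_n|)^m\|f_m\| ,
\]
so the series converges locally uniformly on the stated complex domain.
\end{proof}

Theorem \ref{realthm} is the case $Q(D)=\Delta^p$, $s=p$, $c=\delta$ of the
next result, whose hypothesis is then supplied by Theorem \ref{key}.

\begin{theorem}\label{general}
Let $P,Q\in\cP_k$, and suppose that there are $c,s>0$ with
\begin{equation}\label{coercive}
\|Q(D)(Pq)\|\ge c(m+1)^s\|q\|\qquad(q\in\cP_m,\ m\ge0).
\end{equation}
Let $L$ be given by \eqref{L} with $k_0<k$ and $a_\alpha\in A(B_R)$. Then, for
each $f\in A(B_R)$, the equation $L(Pq)=f$ has a unique formal power series
solution. If $k_0<s$, this series defines a solution in $A(B_R)$, and
$q\mapsto L(Pq)$ is a bijection of $A(B_R)$. If $k_0=s$, it defines a solution
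in $A(B_r)$, where $r\in(0,R]$ is independent of $f$.
\end{theorem}

By Subsection \ref{comment}, this also recovers the general result
\cite[Theorem 17]{ER}. The hypothesis there has $m^s$ in place of $(m+1)^s$,
which for $m\ge1$ only affects $c$. For $m=0$, \eqref{coercive} requires
$Q(D)P\ne0$. This condition is used tacitly in \cite{ER}. It is necessary,
since otherwise $L(Pq)$ vanishes at $0$ for every $q$.

\begin{proof}
Let $a_{\alpha,i}$ be the homogeneous part of $a_\alpha$ of degree $i$. A formal
series $q=\sum q_m$ solves $L(Pq)=f$ exactly when, for all $m\ge0$,
\begin{equation}\label{recursion}
Q(D)(Pq_m)=f_m-\sum_{|\alpha|\le k_0}\ \sum_{i+j+k-|\alpha|=m}
a_{\alpha,i}D^\alpha(Pq_j).
\end{equation}
Since $k_0<k$, only indices $j<m$ occur on the right. By \eqref{coercive}, the
operator on the left is injective, hence bijective, on the finite-dimensional
space $\cP_m$. So there is exactly one formal solution.

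From \eqref{derivative} and $j+k\le k(j+1)$ we get
\[
\|a_{\alpha,i}D^\alpha(Pq_j)\|
\le\|a_{\alpha,i}\|_\infty(bk)^{|\alpha|}(j+1)^{k_0}\|P\|_\infty\|q_j\| .
\]
For $0<\rho<R$, set
\begin{equation}\label{kappa}
\kappa(\rho):=\|P\|_\infty\sum_{|\alpha|\le k_0}(bk)^{|\alpha|}
\sum_{i=0}^\infty\|a_{\alpha,i}\|_\infty\,\rho^{\,i+k-|\alpha|}.
\end{equation}
This power series converges by Proposition \ref{series}. It has no constant
term, so $\kappa(\rho)\to0$ as $\rho\to0$.

Take norms in \eqref{recursion}, multiply by $\rho^m$, and sum over
$m\le N$. Since $\rho^m=\rho^{\,i+k-|\alpha|}\rho^j$, the double sums
contribute at most $\kappa(\rho)\sum_{j\le N}(j+1)^{k_0}\rho^j\|q_j\|$ in total.
Using \eqref{coercive} on the left, we obtain, for every $N$,
\begin{equation}\label{summed}
\sum_{m=0}^N\bigl[c(m+1)^s-\kappa(\rho)(m+1)^{k_0}\bigr]\rho^m\|q_m\|
\le\sum_{m=0}^\infty\rho^m\|f_m\|<\infty .
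\end{equation}

If $k_0<s$, put $r=R$. If $k_0=s$, choose $r\in(0,R]$ such that $\kappa<c$ on
$(0,r)$; this choice does not involve $f$. In either case, for each
$\rho\in(0,r)$ the bracket in \eqref{summed} is at least $1$ for all but
finitely many $m$. Hence $\sum\rho^m\|q_m\|<\infty$. By Proposition
\ref{series}, $q$ belongs to $A(B_r)$, and $q\mapsto L(Pq)$ maps this space
into itself. Thus $L(Pq)-f$ is an element of $A(B_r)$ with zero Taylor series,
and so it vanishes. Formal uniqueness gives uniqueness in $A(B_r)$.
\end{proof}

\end{document}
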